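\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[lined,ruled]{algorithm2e}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\OISB}{\texttt{OISB}\xspace}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\CR}{\mathtt{CR}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Online Independent Set of Boxes:\\ Tight Bounds in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
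\maketitle

\begin{abstract}
We study the online independent set problem for axis-parallel boxes in $\mathbb{R}^d$ with side lengths in $[1,M]$. The boxes arrive in an order fixed by an oblivious adversary, each is accepted or rejected irrevocably, and the accepted boxes must be pairwise disjoint. The best known randomized competitive ratio was $O(\log^d M)$, and the best known lower bound was $\Omega(\log M)$. We prove that the optimal ratio is $\Theta(\log^{d-1}M)$ for every fixed $d\ge2$. In particular, rectangles are no harder than intervals, up to a constant factor. Our planar algorithm filters the input with a price threshold and then colors the surviving rectangles online with $O(\log M)$ colors. Our lower bound comes from a second tight result: if the objective is the total accepted volume, the optimal ratio is $\Theta(\log^d M)$ for every fixed $d\ge1$. As an application, admission control with advance reservations on a line of $n$ unit-capacity links, with durations at most $T$, has optimal ratio $\Theta(\log(nT))$.
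\end{abstract}

\section{Introduction}\label{sec:intro}
This paper determines the order of the randomized competitive ratio of \textit{Online Independent Set of Boxes} (\OISB). Axis-parallel boxes are revealed one at a time, and an algorithm must decide on arrival whether to keep each of them. It aims to keep as many pairwise disjoint boxes as possible. A box models a request for a contiguous range of each of several resources, such as a path in a line network during a period of time. The problem arises in call admission \cite{ABFR94,LNO04} and map labeling \cite{AKS98}.

Without a restriction on the sizes, even randomized algorithms for intervals have a competitive ratio linear in the number of requests \cite{BHS13}. It is therefore standard to assume that the side lengths lie in a range $[1,M]$. The main tool in this setting is the \textit{classify-and-randomly-select} method of Awerbuch, Bartal, Fiat and Ros\'en \cite{ABFR94}. It groups requests of similar size, picks one group at random, and serves that group greedily. The method is optimal up to a constant for disks and hypercubes, which have a single size parameter \cite{CFKP07,AA23}.

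A box has $d$ size parameters, and classification pays a logarithmic factor for each. This gives the ratio $O(\log^d M)$ of De and Singh \cite{DS26}. The best lower bound we know of is $\Omega(\log M)$, which already holds for hypercubes \cite{AA23}. The two bounds differ for every $d\ge2$, which leaves two questions.

\begin{center}
\textit{Must an online algorithm pay separately for the width and the height of a rectangle?\\
Must the exponent of $\log M$ grow with the dimension?}
\end{center}

We show that the answer to the first question is no, and that the answer to the second is yes.

\subsection{Our Contributions and Techniques}

\textbf{An optimal algorithm for rectangles.}
We give an $O(\log M)$-competitive algorithm in the plane (Theorem~\ref{thm:plane}). It maintains a price measure and discards every rectangle of price at least one. The number of survivors is at least a constant fraction of the optimum. The main step is to color the survivors online, so that intersecting ones get different colors, using only $O(\log M)$ colors. Roughly, the color of a rectangle is the logarithm of its aspect ratio, computed after its width and height have been inflated to account for the earlier survivors that meet it. Classifying the remaining coordinates gives the ratio $O(\log^{d-1}M)$ in every dimension $d\ge2$ (Theorem~\ref{thm:upper}).

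\textbf{Matching lower bounds in every dimension.}
We prove a lower bound of $\Omega(\log^dM)$ for maximizing the accepted volume in $\mathbb{R}^d$ (Theorem~\ref{thm:volume}). One additional coordinate turns volume into cardinality, which gives $\Omega(\log^{d-1}M)$ for \OISB (Theorem~\ref{thm:main}). The hard instance is built by an operation that nearly doubles the competitive ratio while roughly doubling the number of length scales in just one coordinate. Applying it once per coordinate multiplies the ratio by almost $2^d$ and multiplies $\log M$ by about two.

Several ingredients come from earlier work. Multiplicative prices that certify a bound on the optimum are due to Awerbuch, Azar and Plotkin \cite{AAP93}; see also \cite{BN09}. Assigning levels so that few conflicts remain within a level is the approach of Kierstead and Trotter to online interval coloring \cite{KT81}. Our level rule is a weighted, two-sided relative of theirs. Treating corner intersections separately from crossings is standard for rectangles \cite{AG60,LNO04}. In the lower bound, the choice between a small present reward and a larger uncertain one goes back to Lipton and Tomkins \cite{LT94}. Recursive amplification was used for general graphs by Bartal, Fiat and Leonardi \cite{BFL96}. We also use a dyadic form of a covering estimate of Solyanik \cite{Sol93,HP14}, which we reprove. The new ingredients are the two-sided level rule, its coupling with the prices, and a lower-bound invariant that can be composed across coordinates.

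\section{Related Work}\label{sec:related}
Work on geometric independent sets differs mainly in how the input is ordered and in whether decisions can be revised.

\textbf{Adversarial order.}
Lipton and Tomkins \cite{LT94} studied the online selection of intervals of maximum total length. Awerbuch et al.\ \cite{ABFR94} gave an optimal $O(\log n)$-competitive algorithm for call control on trees, and handled durations, rates and benefits by classification. Caragiannis et al.\ \cite{CFKP07} treated disks of bounded size ratio. Advani and Asudeh \cite{AA23} proved the tight bound $\Theta(\log M)$ for hypercubes. De and Singh \cite{DS26} treated fat objects and general boxes. For boxes they run the greedy algorithm on one of $(\lfloor\log M\rfloor+1)^d$ classes. Their model is the one used here, and their bound is the closest earlier result.

\textbf{Random order and revisable decisions.}
Garg, Kar and Khan \cite{GKK24} obtain the ratio $O(\log^d n\log\log n)$, with high probability, for $n$ arbitrary boxes arriving in random order. Henzinger, Neumann and Wiese \cite{HNW20} maintain an $O(\log^{d-1}M)$-approximation for boxes in $[0,M]^d$ with sides at least one, under insertions and deletions. Their algorithm may change its solution after each update, so it gives no bound for irrevocable decisions.

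\textbf{Offline packing and piercing.}
Independent set of rectangles has a polynomial-time constant-factor approximation \cite{Mit21}. A recent preprint bounds the piercing number of a family of rectangles linearly in its packing number \cite{Pierce26}. It too assigns labels to rectangles and distinguishes the two directions in which one rectangle can span another. In dimension three and higher, Tomon \cite{Tom23} showed that the ratio between piercing and packing numbers is unbounded. These results concern a family known in advance, and our proofs do not use them.

\section{Problem Formulation and Preliminaries}\label{sec:model}

\subsection{Problem Formulation}
A \textit{box} in $\mathbb{R}^d$ is a product of $d$ closed intervals. An instance is a finite sequence $\sigma$ of boxes, whose length is unknown to the algorithm. Each box must be accepted or rejected before the next one is shown, and the accepted boxes must be pairwise disjoint. We write $\ALG(\sigma)$ for the number of accepted boxes and $\OPT(\sigma)$ for the largest number of pairwise disjoint boxes in $\sigma$. In the \textit{volume version}, both quantities are replaced by total volumes, denoted $\ALG^{\vol}(\sigma)$ and $\OPT^{\vol}(\sigma)$.

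\subsection{Illustrative Examples}\label{sec:examples}

\paragraph{Admission control with advance reservations}
Consider a line of $n$ links, each of which can carry one call per time slot. A call requests the links $a,\dots,b$ during the slots $s,\dots,t$, and lasts at most $T$ slots. Calls may be submitted in any order, and the goal is to accept as many as possible. Two calls conflict exactly when their rectangles $[2a,2b+1]\times[2s,2t+1]$ intersect. Classifying lengths and durations gives the ratio $O(\log n\cdot\log T)$ for $n,T\ge2$.

\paragraph{Label placement}
Rectangular labels with prescribed positions are proposed for a map, and a label that has been drawn must stay. The cardinality objective counts the labels shown. The volume objective measures the area they cover.

\subsection{Assumptions and Performance Metrics}

\begin{assumption}\label{ass:sides}
Every side of every box has length in $[1,M]$, where $M\ge2$ is known to the algorithm.
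\end{assumption}

The positions of the boxes are unrestricted. The adversary is oblivious, meaning that $\sigma$ does not depend on the random choices of the algorithm. An algorithm is \textit{$c$-competitive} if $\OPT(\sigma)\le c\,\E[\ALG(\sigma)]$ for every $\sigma$ satisfying Assumption~\ref{ass:sides}. Let $\CR_d(M)$ be the infimum of the achievable values of $c$ in dimension $d$, and define $\CR^{\vol}_d(M)$ in the same way for volume.

Logarithms are in base two unless a base is shown, and $|S|$ is the Lebesgue measure of a set $S$. Constants in asymptotic notation depend only on $d$.

\section{\OISB in the Plane}\label{sec:plane}
Write a rectangle as $B=I_B\times J_B$. If two rectangles cross, one is wider and shorter than the other, so their aspect ratios differ. This makes $\log(|I_B|/|J_B|)$ a natural color, and it has a range of only $O(\log M)$. It fails for nested or partly overlapping rectangles of the same shape. We correct the aspect ratio so that it separates these pairs as well, apart from a constant number of conflicts per rectangle.

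The algorithm keeps a finite measure $\mu$ on the plane, called the \textit{price}. A rectangle $B$ is a \textit{candidate} if $\mu(B)<1$ when it arrives. A \textit{predecessor} of a candidate $B$ is an earlier candidate that intersects $B$. Every candidate receives an integer \textit{level} $\ell(B)$, whether or not it is accepted.

\subsection{Design of the Levels and Prices}\label{sec:design}

\paragraph{Splitting the predecessors}
Each candidate will place a unit of price on each of its corners. A later candidate cannot contain such a corner. As a result, every predecessor $C$ of a candidate $B$ spans $B$ vertically ($J_C\supseteq J_B$) or horizontally ($I_C\supseteq I_B$); see Lemma~\ref{lem:price}. It may do both, and this ambiguity must be resolved consistently. We partition the predecessors into a vertical set $\cV(B)$ and a horizontal set $\cH(B)$. Scan them from the latest to the earliest, and place each predecessor $C$ by the first rule that applies.
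\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item If $C\in\cV(A)$ for some $A$ already placed in $\cV(B)$, put $C$ in $\cV(B)$.
\item If $C\in\cH(A)$ for some $A$ already placed in $\cH(B)$, put $C$ in $\cH(B)$.
\item Put $C$ in $\cV(B)$ if $J_C\supseteq J_B$, and in $\cH(B)$ otherwise.
\end{enumerate}

\paragraph{Choosing the level}
For $k\in\mathbb{Z}$, $x\in I_B$ and $y\in J_B$, define
\begin{align*}
f_{B,k}(x)&=3^{\#\{C\in\cV(B)\,:\ x\in I_C,\ \ell(C)<k\}}, & w_{B,k}&=\int_{I_B}f_{B,k}(x)\,dx,\\
g_{B,k}(y)&=3^{\#\{C\in\cH(B)\,:\ y\in J_C,\ \ell(C)\ge k\}}, & h_{B,k}&=\int_{J_B}g_{B,k}(y)\,dy.
\end{align*}
Thus vertical predecessors of low level inflate the width, and horizontal predecessors of high level inflate the height. The level of $B$ is
\begin{equation}\label{eq:level}
\ell(B)=\max\{k\in\mathbb{Z}:\ w_{B,k}/h_{B,k}\ge2^k\}.
\end{equation}
The maximum exists because $w_{B,k}/h_{B,k}$ takes finitely many values, all positive. For $k=\ell(B)$ we set
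\[
f_B=f_{B,k},\qquad w_B=w_{B,k},\qquad g_B=g_{B,k+1},\qquad h_B=h_{B,k+1}.
\]
So $f_B$ counts the levels strictly below $\ell(B)$, and $g_B$ counts those strictly above. Let $p_B$ be the probability measure on $I_B$ with density $f_B/w_B$. Let $q_B$ be the probability measure on $J_B$ with density $g_B/h_B$. We regard both as measures on $\mathbb{R}$.

\paragraph{Updating the price}
Let $\kappa_B$ consist of a unit point mass at each of the four corners of $B$, and let $\lambda_B$ be the uniform probability measure on $B$. After processing a candidate $B$, we set
\begin{equation}\label{eq:update}
\mu\ \leftarrow\ \mu+2\mu|_B+\kappa_B+\lambda_B+4\,(p_B\otimes q_B).
\end{equation}
The old price inside $B$ is tripled. The term $\lambda_B$ will limit the number of candidates through a point. The last term records where the inflated width and height of $B$ are concentrated. Algorithm~\ref{alg:plane} gives the whole procedure.

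\begin{algorithm}[t]
\SetKwInput{KwInput}{Input}
\SetKwInput{KwInit}{Initialization}
\KwInput{$M$; let $L=\lceil9\log M\rceil+22$.}
\KwInit{Set $\mu=0$. Draw $(k^*,c^*)$ uniformly from $\{-L,\dots,L\}\times\{1,\dots,7\}$.}
\While{a rectangle $B$ arrives}{
\eIf{$\mu(B)\ge1$}{Reject $B$\;}{
Compute $\cV(B)$ and $\cH(B)$ by (R1)--(R3), and $\ell(B)$ by \eqref{eq:level}\;
Let $c(B)$ be the least positive integer different from $c(A)$ for every predecessor $A$ of $B$ with $\ell(A)=\ell(B)$\;
Update $\mu$ by \eqref{eq:update}\;
Accept $B$ if $(\ell(B),c(B))=(k^*,c^*)$, and reject it otherwise\;
}}
\caption{Threshold-based Selection with Two-Sided Levels}\label{alg:plane}
\end{algorithm}

\subsection{Competitive Ratio and Order-Optimality}

\begin{theorem}[Planar Guarantee]\label{thm:plane}
Algorithm~\ref{alg:plane} accepts pairwise disjoint rectangles and is $77(2L+1)$-competitive, where $L=\lceil9\log M\rceil+22$.
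\end{theorem}

We prove Theorem~\ref{thm:plane} in Appendix~\ref{app:plane}. The central fact concerns two candidates of equal level with $A\in\cV(B)$. The level rule forces $p_B(I_A)<1/2$, and the price threshold forces $p_A(I_B)<1/2$. The same holds for $q_A$ and $q_B$ when $A\in\cH(B)$. These inequalities allow at most four candidates of one level through any point, and then seven values of $c(B)$ suffice.

The known logarithmic lower bound for intervals now matches in the plane. Appendix~\ref{app:cor} recalls that bound and derives the following.

\begin{corollary}[Rectangles and Reservations]\label{cor:plane}
Both $\CR_1(M)$ and $\CR_2(M)$ are $\Theta(\log M)$. For $nT\ge2$, the admission control problem of Section~\ref{sec:examples} has optimal randomized competitive ratio $\Theta(\log(nT))$.
\end{corollary}

\begin{remark}[Implementation and Unknown $M$]
The price consists of point masses and a density that is constant on the cells of the grid spanned by the candidates. Hence the algorithm needs a number of arithmetic operations polynomial in $\log M$ and the length of the input. Only the draw of $k^*$ uses $M$. If $M$ is unknown, draw $k^*=k\in\mathbb{Z}$ with probability proportional to $1/((|k|+2)\log^2(|k|+2))$. The same proof then gives the ratio $O(\log M\,(\log\log M)^2)$ for $M\ge4$.
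\end{remark}

\section{\OISB in Higher Dimensions}\label{sec:high}

\subsection{Upper Bounds by Classification}
We treat two coordinates by Algorithm~\ref{alg:plane} and classify the others in the usual way \cite{ABFR94,DS26}. For volume we classify all coordinates. That second bound is routine, and we state it in order to match it below.

\begin{theorem}[Upper Bounds]\label{thm:upper}
For every fixed $d\ge2$, $\CR_d(M)=O(\log^{d-1}M)$. For every fixed $d\ge1$, $\CR_d^{\vol}(M)=O(\log^dM)$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. One might hope to handle the coordinates in pairs and save a further logarithmic factor for each pair. The next results rule this out.

\subsection{Lower Bounds and Order-Optimality of Theorem~\ref{thm:upper}}

\begin{theorem}[Volume]\label{thm:volume}
For every fixed $d\ge1$, $\CR_d^{\vol}(M)=\Theta(\log^dM)$.
\end{theorem}

Appendix~\ref{app:volume} contains the proof. The basic operation presents many thin copies of a hard instance, compressed along one coordinate. With small probability it then presents one full-size copy. Whatever the algorithm gains from the thin copies blocks a corresponding part of the full-size copy. To make this precise, we maintain a bound on the gain of the algorithm inside \emph{every} region, proportional to the volume of that region.

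Replacing each box by a stack of disjoint boxes, in number proportional to its volume, gives our main result.

\begin{theorem}[Cardinality]\label{thm:main}
For every fixed $d\ge2$, $\CR_d(M)=\Theta(\log^{d-1}M)$.
\end{theorem}

The reduction is given in Appendix~\ref{app:main}. Both lower bounds use only boxes with integer corners in $[0,M]^d$.

\section{Conclusions and Future Work}
We determined the randomized competitive ratio of online independent set of boxes, up to a constant depending on the dimension. It is $\Theta(\log M)$ on the line and in the plane, and each further dimension costs one more logarithmic factor. For volume, every dimension costs such a factor, so classify-and-randomly-select is optimal.

We did not optimize the constants, and those in our upper and lower bounds are far apart as functions of $d$. It would also be interesting to know whether the bound $O(\log(nT))$ for admission control extends from lines to trees.

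\newpage
\appendix
\noindent{\Large\textbf{Appendix}}

\begin{table}[h]
\caption{Notation for the planar algorithm.}
\centering\small
\begin{tabular}{|c|l|}
\hline
\textbf{Notation}&\textbf{Description}\\\hline
$I_B,\ J_B$&Horizontal and vertical projections of the rectangle $B$\\\hline
$\mu$&Price measure\\\hline
$\cV(B),\ \cH(B)$&Vertical and horizontal predecessors of $B$\\\hline
$(\ell(B),c(B))$&Color of $B$, consisting of its level and a tie-breaking index\\\hline
$w_B,\ h_B$&Inflated width and height, the integrals of $f_B$ and $g_B$\\\hline
$p_B,\ q_B$&Probability measures with densities $f_B/w_B$ and $g_B/h_B$\\\hline
\end{tabular}
\end{table}

\section{Proofs of Section~\ref{sec:plane}}

\subsection{Proof of Theorem~\ref{thm:plane}}\label{app:plane}
Fix an instance $\sigma$. The prices, the candidates and their colors do not depend on $(k^*,c^*)$. We begin with three consequences of the price threshold.

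\begin{lemma}\label{lem:price}
Let $N$ be the number of candidates.
\begin{enumerate}[label=(\roman*)]
\item $\OPT(\sigma)\le11N$.
\item Every predecessor $C$ of a candidate $B$ satisfies $J_C\supseteq J_B$ or $I_C\supseteq I_B$.
\item Every candidate $B$ satisfies $|\ell(B)|\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Prices never decrease. At the end, every rectangle of $\sigma$ has price at least one: a non-candidate had that price on arrival, and a candidate contains its own corner masses. So $\OPT(\sigma)$ is at most the final mass of $\mu$. Each update adds $2\mu(B)+4+1+4<11$ to this mass.

(ii) Suppose that neither inclusion holds. Then $I_B$ contains a point inside $I_C$ and a point outside it, so it contains an endpoint of $I_C$. Likewise, $J_B$ contains an endpoint of $J_C$. Thus $B$ contains a corner of $C$ and has price at least one on arrival, a contradiction.

(iii) Let $Q$ be an axis-parallel square of side $1/2$ that is contained in $m\ge2$ candidates. The first of them raises $\mu(Q)$ to at least $1/(4M^2)$ through its uniform measure. Each of the next $m-2$ at least triples $\mu(Q)$. The last has price less than one, so $3^{m-2}<4M^2$. Hence $3^m<36M^2$, and this also holds for $m\le1$.

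A candidate containing a point $z$ has both sides of length at least one. It therefore contains one of the four squares of side $1/2$ with a corner at $z$. So if $D$ candidates contain $z$, then $3^D\le(36M^2)^4$. It follows that all $w_{B,k}$ and $h_{B,k}$ lie in $[1,\Lambda]$, where $\Lambda=M(36M^2)^4$. By \eqref{eq:level}, $2^{\ell(B)}\le\Lambda$ and $2^{\ell(B)+1}>1/\Lambda$. Therefore $|\ell(B)|\le1+\log\Lambda\le9\log M+22$.
\end{proof}

The next lemma shows that the splitting rules respect the geometry and are transitive.

\begin{lemma}\label{lem:split}
Let $C$ be a predecessor of a candidate $B$.
\begin{enumerate}[label=(\roman*)]
\item If $C\in\cV(B)$, then $J_C\supseteq J_B$. If $C\in\cH(B)$, then $I_C\supseteq I_B$.
\item If $C\in\cV(A)$ and $A\in\cV(B)$, then $C\in\cV(B)$. If $C\in\cH(A)$ and $A\in\cH(B)$, then $C\in\cH(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the arrival time of $B$. Part (i) follows along the scan. Rule (R1) gives $J_C\supseteq J_A\supseteq J_B$, rule (R2) gives $I_C\supseteq I_A\supseteq I_B$, and rule (R3) is covered by Lemma~\ref{lem:price}(ii).

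In part (ii), $A$ arrived after $C$ and is scanned before it. The vertical statement is then rule (R1). Suppose that the horizontal statement fails, and let $C$ be the first predecessor in the scan for which it fails. Then (R1) took precedence over (R2) for $C$, so there are candidates $A$ and $A'$ with
\[
C\in\cV(A),\quad A\in\cV(B),\qquad C\in\cH(A'),\quad A'\in\cH(B).
\]
They are distinct. By (i), both contain the nonempty set $(I_A\cap I_B)\times(J_{A'}\cap J_B)$, so one is a predecessor of the other.

Suppose that $A'$ arrived before $A$. If $A'\in\cV(A)$, rule (R1) would have put $A'$ in $\cV(B)$. So $A'\in\cH(A)$. The induction hypothesis for $A$ gives $C\in\cH(A)$, a contradiction.

Suppose that $A$ arrived before $A'$. If $A\in\cH(A')$, the horizontal statement would fail for $A$, which is scanned before $C$. So $A\in\cV(A')$. The induction hypothesis for $A'$ gives $C\in\cV(A')$, again a contradiction.
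\end{proof}

We now compare intersecting candidates of equal level. First, the earlier one covers less than half of the weight of the later one.

\begin{lemma}\label{lem:forward}
Let $B$ be a candidate of level $k$. Then
\begin{equation}\label{eq:balance}
2^k\le w_B/h_B<2^{k+1}.
\end{equation}
If $A\in\cV(B)$ has level $k$, then $p_B(I_A)<1/2$. If $A\in\cH(B)$ has level $k$, then $q_B(J_A)<1/2$.
\end{lemma}

\begin{proof}
The sequence $w_{B,j}$ is nondecreasing in $j$, and $h_{B,j}$ is nonincreasing. By \eqref{eq:level},
\[
2^k\le\frac{w_{B,k}}{h_{B,k}}\le\frac{w_{B,k}}{h_{B,k+1}}\le\frac{w_{B,k+1}}{h_{B,k+1}}<2^{k+1}.
\]
This proves \eqref{eq:balance}. It also gives $w_{B,k+1}<2w_B$ and $h_{B,k}<2h_B$.

If $A\in\cV(B)$ has level $k$, then $f_{B,k+1}\ge3f_B$ on $I_A\cap I_B$. Hence $w_{B,k+1}\ge(1+2p_B(I_A))\,w_B$, and so $p_B(I_A)<1/2$. If $A\in\cH(B)$ has level $k$, then $g_{B,k}\ge3g_B$ on $J_A\cap J_B$. Hence $h_{B,k}\ge(1+2q_B(J_A))\,h_B$, and so $q_B(J_A)<1/2$.
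\end{proof}

Conversely, the later candidate covers less than half of the weight of the earlier one. This is where the product measure in \eqref{eq:update} is used.

\begin{lemma}\label{lem:backward}
Let $A$ and $B$ be candidates of the same level $k$. If $A\in\cV(B)$, then $p_A(I_B)<1/2$. If $A\in\cH(B)$, then $q_A(J_B)<1/2$.
\end{lemma}

\begin{proof}
Let $\mu$ be the price when $B$ arrives. Let $\tau(x,y)$ be the number of candidates that contain $(x,y)$ and arrive strictly between $A$ and $B$. Each of them triples the mass that $A$ added there, so
\begin{equation}\label{eq:mass}
1>\mu(B)\ge4\iint_{A\cap B}3^{\tau(x,y)}\,\frac{f_A(x)\,g_A(y)}{w_A\,h_A}\,dx\,dy.
\end{equation}

Suppose that $A\in\cV(B)$. Put $X=I_A\cap I_B$ and $\rho=p_A(I_B)$, so that $A\cap B=X\times J_B$. We claim that
\begin{equation}\label{eq:compare}
f_A(x)\le f_B(x)\quad\text{and}\quad g_B(y)\le3^{\tau(x,y)}g_A(y)\qquad\text{for all }(x,y)\in X\times J_B.
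\end{equation}

For the first inequality, let $C$ be counted in $f_A(x)$. Thus $C\in\cV(A)$, $x\in I_C$ and $\ell(C)<k$. Since $J_C\supseteq J_A\supseteq J_B$ and $x\in I_B$, the candidate $C$ is a predecessor of $B$. By Lemma~\ref{lem:split}(ii), $C\in\cV(B)$. So $C$ is counted in $f_B(x)$.

For the second, let $C$ be counted in $g_B(y)$. Thus $C\in\cH(B)$, $y\in J_C$ and $\ell(C)>k$. Then $C\ne A$, and $C$ contains $(x,y)$ because $I_C\supseteq I_B$. If $C$ arrived after $A$, it is counted in $\tau(x,y)$. Otherwise $C$ is a predecessor of $A$. It is not in $\cV(A)$, since Lemma~\ref{lem:split}(ii) would then put it in $\cV(B)$. So $C\in\cH(A)$, and $C$ is counted in $g_A(y)$. This proves \eqref{eq:compare}.

The first inequality of \eqref{eq:compare} and Lemma~\ref{lem:forward} give
\[
\rho\,w_A=\int_Xf_A\le\int_Xf_B=p_B(I_A)\,w_B<w_B/2.
\]
Applying \eqref{eq:balance} to both candidates gives $h_B/h_A>w_B/(2w_A)>\rho$. Now insert the second inequality of \eqref{eq:compare} into \eqref{eq:mass}:
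\[
1>4\int_X\frac{f_A(x)}{w_A}\,dx\int_{J_B}\frac{g_B(y)}{h_A}\,dy=4\rho\,\frac{h_B}{h_A}\ge4\rho^2.
\]
Therefore $\rho<1/2$.

Suppose instead that $A\in\cH(B)$, and put $\rho=q_A(J_B)$. Exchange the two axes, the sets $\cV$ and $\cH$, and the conditions $\ell(C)<k$ and $\ell(C)>k$. The proof of \eqref{eq:compare} then gives $g_A(y)\le g_B(y)$ and $f_B(x)\le3^{\tau(x,y)}f_A(x)$ on $A\cap B=I_B\times(J_A\cap J_B)$. By Lemma~\ref{lem:forward}, $\rho\,h_A<h_B/2$. By \eqref{eq:balance}, $w_B/w_A>h_B/(2h_A)>\rho$. Finally, \eqref{eq:mass} gives $1>4\rho\,w_B/w_A\ge4\rho^2$.
\end{proof}

\begin{lemma}\label{lem:degree}
Every point lies in at most four candidates of any one level. Every candidate has at most six predecessors of its own level.
\end{lemma}

\begin{proof}
Fix a point $(x,y)$ and give each candidate $B$ containing it two signs. The first is $+$ if $p_B([x,\infty))\ge1/2$, and $-$ otherwise. In the latter case $p_B((-\infty,x])\ge1/2$. The second sign is defined in the same way from $q_B$ and $y$.

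Suppose that two candidates of one level contain the point and have the same signs. Call the earlier one $A$ and the later one $B$. Consider the case where $A\in\cV(B)$ and the first sign is $+$. Of the intervals $I_A\cap[x,\infty)$ and $I_B\cap[x,\infty)$, one contains the other. Hence $p_B(I_A)\ge1/2$ or $p_A(I_B)\ge1/2$, contrary to Lemmas~\ref{lem:forward} and~\ref{lem:backward}. If the first sign is $-$, use $(-\infty,x]$ instead. If $A\in\cH(B)$, use the second sign. There are four sign patterns, so the first statement follows.

Now let $A$ be a predecessor of $B$ of the same level. If $A\in\cV(B)$, then $I_A\not\subseteq I_B$ by Lemma~\ref{lem:backward}. So $I_A$ contains an endpoint of $I_B$, and $A$ contains the left or the right side of $B$. Similarly, if $A\in\cH(B)$, then $A$ contains the top or the bottom side of $B$. In every case $A$ contains the top-left or the bottom-right corner of $B$. Each of these two points lies in at most three candidates of that level other than $B$.
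\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By the choice of $c(B)$, intersecting candidates have different colors $(\ell,c)$. So the accepted rectangles are pairwise disjoint. Every candidate has $|\ell(B)|\le L$ by Lemma~\ref{lem:price}(iii) and $c(B)\le7$ by Lemma~\ref{lem:degree}. It is therefore accepted with probability exactly $1/(7(2L+1))$. By Lemma~\ref{lem:price}(i),
\[
\E[\ALG(\sigma)]=\frac{N}{7(2L+1)}\ge\frac{\OPT(\sigma)}{77(2L+1)}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:plane}}\label{app:cor}
The upper bounds follow from Theorem~\ref{thm:plane}. Represent an interval $I$ by $I\times[0,1]$, and represent calls as in Section~\ref{sec:examples}, with $M=2\max\{n,T\}$.

For the lower bounds we recall the standard nested instance \cite{AAP93,ABFR94}. In phase $j=0,\dots,s$, present the partition of $\{1,\dots,2^s\}$ into $2^j$ equal blocks of consecutive integers. After each phase $j<s$, stop with probability $1/2$. The expected optimum is $s/2+1$. Suppose that a deterministic algorithm accepts $a_j$ blocks in phase $j$ if that phase is reached. Its expected gain is $\sum_ja_j2^{-j}$, which is at most one because the accepted blocks are disjoint. Averaging over the random choices, no randomized algorithm has ratio below $s/2+1$.

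For intervals, replace a block $\{a,\dots,b\}$ by $[2a,2b+1]$ and take $s=\lfloor\log M\rfloor-1$. For rectangles, also multiply by $[0,1]$. For calls, take $s=\lfloor\log\max\{n,T\}\rfloor$, and use the blocks either as links in one slot or as slots on one link.\qed

\section{Proofs of Section~\ref{sec:high}}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
For a closed interval $I$ with $1\le|I|\le M$, let $i=\lfloor\log|I|\rfloor$. Its \textit{index} is the least integer $z$ with $z2^i\in I$, and its \textit{class} is $(i,\ z\bmod3)$. There are $\Gamma=3(\lfloor\log M\rfloor+1)$ classes. The interval $I$ lies in the open interval $((z-1)2^i,(z+2)2^i)$. Hence two intervals of one class intersect if and only if they have the same index.

For cardinality, choose an independent uniformly random class for each coordinate $3,\dots,d$. Keep only the boxes whose sides belong to the chosen classes, and group them by their $d-2$ indices. Boxes in different groups are disjoint. Within a group, two boxes intersect exactly when their projections to the first two coordinates do. Run Algorithm~\ref{alg:plane} separately on the projections in each group. Each box of an optimal solution is kept with probability $\Gamma^{-(d-2)}$, so the ratio is at most $77(2L+1)\Gamma^{d-2}$.

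For volume, do the same in all $d$ coordinates and accept the first box of each group. The boxes of a group share a point, and their volumes differ by a factor of at most $2^d$. So the ratio is at most $(2\Gamma)^d$.\qed

\subsection{Proof of Theorem~\ref{thm:volume}}\label{app:volume}
We work in $[0,1)^d$ and pass to closed boxes at the end. A \textit{dyadic interval} is an interval $[j2^{-i},(j+1)2^{-i})\subseteq[0,1)$ with integers $i,j\ge0$. A \textit{dyadic box} is a product of $d$ dyadic intervals.

\begin{definition}[Hard Instance]\label{def:hard}
Let $\alpha,\beta>0$. A random finite sequence $\sigma$ of dyadic boxes, with finitely many possible outcomes, is \textit{$(\alpha,\beta)$-hard} if the following hold.
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item $\E[\OPT^{\vol}(\sigma)]\ge\alpha$.
\item For every deterministic online algorithm and every Borel set $F\subseteq[0,1)^d$, the expected total volume of the accepted boxes that are contained in $F$ is at most $\beta|F|$.
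\end{enumerate}
For an integer $s\ge0$, the sequence has \textit{depth at most $s$} in a coordinate if all sides in that coordinate always have length at least $2^{-s}$.
\end{definition}

Taking $F=[0,1)^d$ and averaging over the random choices of an algorithm shows that such an instance forces a ratio of at least $\alpha/\beta$. The single box $[0,1)^d$ is $(1,1)$-hard and has depth zero.

We need to know that the boxes lying almost entirely in a set cover little more than that set. This is the dyadic case of Solyanik's estimate \cite{Sol93,HP14}, with its usual proof.

\begin{lemma}\label{lem:halo}
Let $S\subseteq[0,1)^d$ be a Borel set and let $0<\delta<1$. The union of all dyadic boxes $B$ with $|B\setminus S|\le\delta^d|B|$ has measure at most $(1-\delta)^{-d}|S|$.
\end{lemma}

\begin{proof}
Put $S_0=S$. For $a=1,\dots,d$, consider the segments parallel to axis $a$ whose projection to that axis is a dyadic interval. Let $S_a$ be the union of those that have at least a $1-\delta$ fraction of their length in $S_{a-1}$. This is a Borel set by Fubini's theorem. On each line parallel to axis $a$, the maximal such segments are disjoint. Hence $|S_a|\le|S_{a-1}|/(1-\delta)$.

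It remains to show that $B=K_1\times\dots\times K_d$ lies in $S_d$ whenever $|B\setminus S|\le\delta^d|B|$. We claim that for $0\le a\le d-1$ there is a set $W_a\subseteq K_{a+1}\times\dots\times K_d$, of relative measure at least $1-\delta^{d-a}$, with
\[
K_1\times\dots\times K_a\times W_a\subseteq S_a.
\]
Take $W_0=B\cap S$. Given $W_{a-1}$, let $W_a$ consist of the points of $K_{a+1}\times\dots\times K_d$ over which the section of $W_{a-1}$ misses at most a $\delta$ fraction of $K_a$. Markov's inequality gives the bound on the measure, and the definition of $S_a$ gives the inclusion. Finally, $W_{d-1}$ fills at least a $1-\delta$ fraction of $K_d$, so $B\subseteq S_d$.
\end{proof}

\begin{lemma}[Doubling in One Coordinate]\label{lem:double}
Let $\sigma$ be $(\alpha,\beta)$-hard, with depth at most $s$ in a chosen coordinate. Let $1/\delta\ge2$ and $m\ge1$ be powers of two with $m\ge1/(\beta\delta^{d+1})$. Then there is an $(\alpha',\beta')$-hard instance with
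\[
\alpha'=2\delta(1-\delta)\,\alpha,\qquad\beta'=\delta(1-\delta)^{-(d+1)}\beta.
\]
Its depth in the chosen coordinate is at most $2s+\log(m/\delta)$, and the depth bounds in the other coordinates are unchanged.
\end{lemma}

\begin{proof}
Assume that the chosen coordinate is the first. Write the cube as $[0,1)\times Y$, where $Y=[0,1)^{d-1}$. For $d=1$, the set $Y$ is a single point of measure one. Let $\mathcal{I}$ be the set of dyadic intervals of length $2^{-s}$. The new instance has two stages, and all its random choices are independent.
\begin{enumerate}
\item For each $I\in\mathcal{I}$ in turn, repeat the following $m$ times. Choose a uniformly random dyadic interval $K\subseteq I$ of length $(\delta/m)|I|$. Present a complete fresh copy of $\sigma$, rescaled in the first coordinate to fit $K\times Y$. We call these the \textit{thin copies}.
\item With probability $\delta$, present one fresh unscaled copy of $\sigma$, the \textit{full copy}.
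\end{enumerate}
All boxes are dyadic, and the depth bounds are immediate.

\paragraph{Property (H1)}
The lengths of the chosen intervals $K$ sum to $\delta$. Each $K$ has $m/\delta$ possible positions, so it differs from all earlier ones with probability at least $1-\delta$. Thin copies with different $K$ are disjoint. Hence the thin copies alone have expected optimum at least $(1-\delta)\delta\alpha$. Use the full copy when it appears and the thin copies otherwise. This gives an expected optimum of at least
\[
\delta\alpha+(1-\delta)^2\delta\alpha\ge2\delta(1-\delta)\alpha.
\]

\paragraph{Property (H2)}
Fix a deterministic algorithm and a set $F$. Replace $F$ by the union of the finitely many boxes that can occur in the new instance and lie in $F$. This does not increase $|F|$ or change the quantity to be bounded. Call a box \textit{counted} if it is accepted and lies in $F$.

We track the region still available to the full copy. Initially, let $Z$ be the union of all segments $I\times\{y\}\subseteq F$ with $I\in\mathcal{I}$ and $y\in Y$. After a thin copy inside $I\times Y$, remove $I\times P$ from $Z$, where $P\subseteq Y$ is the union of the projections of the counted boxes of that copy. Within each slab $I\times Y$, the set $Z$ is always the product of $I$ with a subset of $Y$. Let $Z^*\subseteq F$ be its value after all thin copies.

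Condition on everything before a given copy and on the position of that copy. The algorithm then acts on the copy as a deterministic online algorithm. So (H2) for $\sigma$ applies, after rescaling, to any region determined by this conditioning. We bound three contributions.

\smallskip\noindent\textit{The full copy.}
The first side of each of its boxes is a union of intervals from $\mathcal{I}$. A counted box lies in $F$ and avoids all accepted thin boxes, so it lies in $Z^*$. The expected counted volume from the full copy is therefore at most
\begin{equation}\label{eq:full}
\delta\beta\,\E|Z^*|.
\end{equation}

For a thin copy in $K\times Y\subseteq I\times Y$, let $Z^-$ and $Z^+$ be the values of $Z$ just before and just after it. Call a counted box $B$ of this copy \textit{costly} if $|B\cap Z^-|>\delta^d|B|$, and \textit{cheap} otherwise.

\smallskip\noindent\textit{Costly boxes.}
The costly boxes of the copy are disjoint and lie in $K\times P$. Their total volume is at most
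\[
\delta^{-d}\,|(K\times P)\cap Z^-|=\delta^{-d}\,\frac{\delta}{m}\,|(I\times P)\cap Z^-|=\frac{\delta^{1-d}}{m}\bigl(|Z^-|-|Z^+|\bigr).
\]
The sum over all thin copies telescopes. So the total costly volume is at most
\begin{equation}\label{eq:costly}
\frac{\delta^{1-d}}{m}\,|F|\le\delta^2\beta\,|F|.
\end{equation}

\smallskip\noindent\textit{Cheap boxes.}
Put $S=(F\setminus Z^-)\cap(K\times Y)$. This set is determined by $K$ and the history before the copy. Every cheap box satisfies $|B\setminus S|\le\delta^d|B|$. By Lemma~\ref{lem:halo} and (H2), the conditional expected cheap volume of the copy is at most $\beta(1-\delta)^{-d}|S|$. Since $K$ is uniform and independent of $Z^-$, and $Z^*\subseteq Z^-$,
\[
\E|S|=\frac{\delta}{m}\,\E\bigl|(F\setminus Z^-)\cap(I\times Y)\bigr|\le\frac{\delta}{m}\,\E\bigl|(F\setminus Z^*)\cap(I\times Y)\bigr|.
\]
Sum over the $m$ copies in each slab and over all slabs. The expected cheap volume is at most
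\begin{equation}\label{eq:cheap}
\delta\beta(1-\delta)^{-d}\,\E|F\setminus Z^*|.
\end{equation}

Finally, $|Z^*|+|F\setminus Z^*|=|F|$. So the sum of \eqref{eq:full}, \eqref{eq:costly} and \eqref{eq:cheap} is at most
\[
\delta\beta\bigl((1-\delta)^{-d}+\delta\bigr)|F|\le\delta\beta(1-\delta)^{-(d+1)}|F|.\qedhere
\]
\end{proof}

Each application multiplies $\alpha/\beta$ by $2(1-\delta)^{d+2}$. We let $\delta$ decrease geometrically, so that the losses have a bounded product and the additive terms in the depth remain small.

\begin{lemma}\label{lem:iterate}
For every $d\ge1$ and every integer $s\ge0$, there is an $(\alpha,\beta)$-hard instance in $[0,1)^d$, with depth at most $s$ in every coordinate, such that
\[
\frac{\alpha}{\beta}\ge4^{-d(d+2)}\Bigl(\frac{s}{48d}\Bigr)^d.
\]
\end{lemma}

\begin{proof}
Start with the single box, for which $\alpha=\beta=1$. This suffices if $s<24d$. Otherwise let $r\ge0$ be the largest integer with $24d\,2^r\le s$, so that $2^r>s/(48d)$. In round $t=1,\dots,r$, apply Lemma~\ref{lem:double} once in each coordinate, with
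\[
\delta=2^{-t},\qquad m=2^{dt^2+(d+1)t}.
\]
Fewer than $dt$ applications precede any application in round $t$, and each multiplies $\beta$ by at least $2^{-t}$. Thus $\beta\ge2^{-dt^2}$ at that moment, and the condition on $m$ holds.

In round $t$ we have $\log(m/\delta)=dt^2+(d+2)t\le4dt^2$. The common depth bound $s_t$ after round $t$ therefore satisfies $s_0=0$ and $s_t\le2s_{t-1}+4dt^2$. Since $\sum_{t\ge1}t^22^{-t}=6$, we get $s_r\le24d\,2^r\le s$. Moreover,
\[
\frac{\alpha}{\beta}=2^{dr}\prod_{t=1}^r(1-2^{-t})^{d(d+2)}\ge2^{dr}\,4^{-d(d+2)},
\]
because $\prod_{t\ge1}(1-2^{-t})\ge\frac12\bigl(1-\sum_{t\ge2}2^{-t}\bigr)=\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Apply Lemma~\ref{lem:iterate} with $s=\lfloor\log M\rfloor-1$. Multiply all coordinates by $2^{s+1}$, and replace each resulting side $[a,b)$ by $[a,b-1]$. The endpoints are integers and $2\le b-a\le M$. So the intersection pattern is preserved, and the new sides have lengths in $[1,M]$. The replacement reduces each volume by a factor of at most $2^d$. Hence $\CR_d^{\vol}(M)\ge2^{-d}\alpha/\beta=\Omega(\log^dM)$. Theorem~\ref{thm:upper} gives the matching upper bound.
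\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
Let $s=\lfloor(\lfloor\log M\rfloor-1)/(d-1)\rfloor$ and $R=2^{(d-1)s}$. Take the $(\alpha,\beta)$-hard instance $\sigma$ of Lemma~\ref{lem:iterate} in dimension $d-1$ with depth at most $s$. For every box $B$ of $\sigma$, the number $R|B|$ is a power of two between $1$ and $R$.

Form an instance $\hat\sigma$ in dimension $d$ as follows. When $B$ arrives, present the $R|B|$ disjoint boxes $B\times K$, where $K$ ranges over the dyadic intervals of length $1/(R|B|)$. Disjoint boxes of $\sigma$ give disjoint stacks, so $\OPT(\hat\sigma)\ge R\,\OPT^{\vol}(\sigma)$. Hence $\E[\OPT(\hat\sigma)]\ge R\alpha$.

Fix a deterministic online algorithm for $\hat\sigma$. For each $z\in[0,1)$, define an online algorithm $\ALG_z$ for $\sigma$. It accepts $B$ exactly when the given algorithm accepts the box $B\times K$ with $z\in K$. The boxes accepted by $\ALG_z$ are pairwise disjoint. Each box $B\times K$ has volume $1/R$, so
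\[
\ALG(\hat\sigma)=R\int_0^1\ALG_z^{\vol}(\sigma)\,dz.
\]
By (H2), $\E[\ALG(\hat\sigma)]\le R\beta$. Averaging extends this to randomized algorithms.

Every side in $\hat\sigma$ is dyadic and has length at least $1/R$, and $2R\le M$. Multiply the coordinates by $2R$ and replace each side $[a,b)$ by $[a,b-1]$, as before. This preserves intersections and establishes Assumption~\ref{ass:sides}. Therefore $\CR_d(M)\ge\alpha/\beta=\Omega(\log^{d-1}M)$. Theorem~\ref{thm:upper} gives the matching upper bound.\qed

\end{document}
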